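\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newtheorem*{problemp}{Problem$'$}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\title{No local criterion of finite order for matrix monotonicity\\
in two commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a function on an interval, monotonicity on $n\times n$ matrices can be
tested infinitesimally, and also on small subintervals. Agler, McCarthy and
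Young asked whether the infinitesimal test still suffices for functions of
commuting matrices. We show that in two variables both tests fail, even if they
are run together, on matrices of any larger fixed size, and for a function that
is monotone in all smaller sizes. For all $1\le n<N$ we construct a polynomial
on a square which is $M_n$-monotone, locally $M_N$-monotone and $M_N$-monotone
near every point, but not $M_{n+1}$-monotone. Such polynomials exist on every
nonempty bounded open subset of $\RR^d$, $d\ge2$. Finally we determine the boxes
on which the infinitesimal test is sufficient.
\end{abstract}

\noindent\emph{Keywords:} matrix monotone functions, commuting matrices,
L\"owner matrices, local property.\\
\emph{MSC:} 47A63, 47A13, 26A48.

\section{Introduction}

\subsection{Motivation}

A real function $f$ on an open interval $I$ is $M_n$-monotone if $S\le T$
implies $f(S)\le f(T)$ for self-adjoint $n\times n$ matrices with spectra in
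$I$. The following theorem is due to L\"owner \cite{Lo}, Dobsch and Donoghue
(see \cite{Do} or \cite{He}).

\begin{theorem}\label{classical}
For $f\in C^1(I)$ the following are equivalent.
\begin{enumerate}
\item $f$ is $M_n$-monotone on $I$.
\item The matrix of divided differences $(f[x_i,x_j])_{i,j}$ is positive
semidefinite for all $x_1,\dots,x_n\in I$.
\item $f$ is $M_n$-monotone on a neighbourhood of each point of $I$.
\end{enumerate}
\end{theorem}

Condition 2 says that $f$ is monotone to first order along curves of matrices.
Agler, McCarthy and Young \cite{AMY} found its analogue for functions of several
commuting matrices. The segment between two commuting tuples usually contains
noncommuting tuples, so one can no longer integrate along it to obtain
condition 1. They left open whether condition 1 is strictly stronger
\cite[Section 1.3]{AMY}. We study their question in the following broader form.

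\begin{problem}
Can monotonicity of a fixed order in several commuting variables be deduced
from infinitesimal or local monotonicity of some finite order?
\end{problem}

\subsection{Notation and known results}

For $d$-tuples of self-adjoint matrices, $S\le T$ means $S^r\le T^r$ for all
$r$. Let $E\subseteq\RR^d$ be open and let $f\in C^1(E)$ be real. We consider
three properties.
\begin{itemize}
\item[$(G_n)$] $f$ is \textsl{$M_n$-monotone}: $f(S)\le f(T)$ whenever $S\le T$
and each of $S,T$ is a commuting tuple of self-adjoint $n\times n$ matrices with
joint spectrum in $E$.
\item[$(L_n)$] $f$ is \textsl{locally $M_n$-monotone} in the sense of
\cite{AMY}: $\frac{d}{dt}f(S(t))|_{t=0}\ge0$ for every $C^1$ curve of such
tuples for which $S'(0)\ge0$ and $S(0)$ has $n$ distinct joint eigenvalues.
\item[$(P_n)$] $f$ is \textsl{$M_n$-monotone near every point}: each point of
$E$ has a neighbourhood on which $f$ satisfies $(G_n)$.
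\end{itemize}
We call $f$ \textsl{operator monotone} if $(G_n)$ holds for all $n$. Property
$(G_n)$ implies $(G_k)$ for $k<n$ and $(P_n)$. It also implies $(L_n)$, because
$S(t)+\varepsilon tI\ge S(0)$ for $\varepsilon>0$ and small $t>0$.

A \textsl{box} is a product of nonempty open intervals, and $\Pi$ is the open
upper half-plane. We use the following results, all stated in
\cite[Section 1]{AMY}.

\begin{theorem}[Agler, McCarthy, Young]\label{amy}\leavevmode
\begin{enumerate}
\item[(a)] $f$ satisfies $(L_n)$ if and only if for all distinct
$z_1,\dots,z_n\in E$ there are positive semidefinite matrices $A^1,\dots,A^d$
with
\[
A^r_{ii}=\partial_rf(z_i),\qquad
f(z_j)-f(z_i)=\sum_r(z_j^r-z_i^r)A^r_{ij}.
\]
\item[(b)] Let $Y$ be a self-adjoint matrix, let $P^1,\dots,P^d$ be orthogonal
projections with sum $I$, and let $e$ be a vector. Then
$\langle(Y-\sum_rz^rP^r)^{-1}e,e\rangle$ is operator monotone on every box on
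which the inverse exists.
\item[(c)] A real rational function of two variables which maps $\Pi^2$
analytically into $\overline\Pi$ is operator monotone on every box on which its
denominator does not vanish.
\end{enumerate}
\end{theorem}

They also show that a function satisfying $(L_n)$ for all $n$ extends
analytically to a map $\Pi^d\to\overline\Pi$. Pascoe \cite{Pa} removed the
differentiability hypothesis from that result. Hence a rational function of two
variables on a box which satisfies $(L_N)$ for \emph{every} $N$ is operator
monotone. This makes it natural to allow a larger order $N$ in the hypothesis.
We also allow all global conditions of lower order.

\begin{problemp}
Given $n\ge1$, is there an $N$ such that $(G_n)$, $(L_N)$ and $(P_N)$ together
imply $(G_{n+1})$?
\end{problemp}

\begin{convention}
A function is smooth on a compact set if it is $C^\infty$ on a neighbourhood of
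that set. Points of the plane are written $z=(x,y)$ and $z'=(x',y')$.
\end{convention}

\subsection{New results}

The answer to Problem$'$ is negative for every $n$.

\begin{thmA}
Let $d\ge2$, let $E\subseteq\RR^d$ be nonempty, bounded and open, and let
$1\le n<N$. There is a polynomial which satisfies $(G_n)$, $(L_N)$ and $(P_N)$
on $E$, but not $(G_{n+1})$ (see Theorem \ref{general}).
\end{thmA}

For $N=n+1$ this answers the question of \cite{AMY} in every order at least
two. For $n=1$ it shows that no finite order of local monotonicity forces
monotonicity even on $2\times2$ matrices. It also disproves the two-variable
analogue of the implication $3\Rightarrow1$ in Theorem \ref{classical}.

\begin{thmB}
For every $n\ge2$ there are two overlapping boxes in $\RR^2$, whose union is a
box, and a polynomial which is $M_n$-monotone on each of them but not on their
union.
\end{thmB}

For boxes, bounded or not, we obtain a complete classification.

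\begin{thmC}
For a box $E\subseteq\RR^d$ the following are equivalent.
\begin{enumerate}
\item At most one side of $E$ differs from $\RR$.
\item $(L_n)$ implies $(G_n)$ on $E$ for every $n$.
\item For some $1\le n<N$, the properties $(G_n)$, $(L_N)$ and $(P_N)$ together
imply $(G_{n+1})$ on $E$.
\end{enumerate}
\end{thmC}

\begin{remark}
By the results recalled above, $N$ cannot be infinite in Theorem A when $E$ is a
box in the plane. We prove nothing here about non-rational functions which
satisfy $(L_N)$ for all $N$.
\end{remark}

\section{Functions with positive L\"owner kernels which are not
$M_{n+1}$-monotone}

In Sections 2 and 3 we fix $R\ge3$ and put
\[
Q=(-R,R)^2,\qquad K=[-R,R]^2,\qquad
m_c(t)=\frac{t}{1-ct}\quad\Bigl(|c|\le\frac1{2R}\Bigr).
\]
A \textsl{L\"owner pair} of a function $f$ on a rectangle is a pair of smooth,
real, symmetric kernels $A^1,A^2$ such that
\[
f(z)-f(z')=(x-x')A^1(z,z')+(y-y')A^2(z,z').
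\]
Then $A^r(z,z)=\partial_rf(z)$. Every smooth $f$ has a L\"owner pair, for
instance $A^r=\int_0^1\partial_rf(z'+s(z-z'))\,ds$.

The \textsl{rank} of a real, finitely supported distribution $\lambda$ is the
dimension of $C^\infty\cdot\lambda$. Equivalently, it is the rank of the
bilinear form $(\psi,\chi)\mapsto\lambda(\psi\chi)$. It does not increase under
multiplication by a smooth function or push-forward by a smooth map. For a
compact rectangle $L$, let $\cD_m(L)$ be the set of these distributions with
support in $L$ and rank at most $m$. It contains all linear combinations of $m$
point masses in $L$. For a smooth kernel $A$ we write
$A[\lambda]=(\lambda\otimes\lambda)(A)$.

The goal of this section is the following theorem.

\begin{theorem}\label{smooth}
For all $n,m\ge1$ there is a smooth function $f$ on $K$, with a L\"owner pair
$A^1,A^2$, such that:
\begin{enumerate}
\item[(a)] $f$ is $M_n$-monotone but not $M_{n+1}$-monotone on $Q$.
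\item[(b)] $A^r[\lambda]\ge0$ for $r=1,2$ and all $\lambda\in\cD_m(K)$.
\item[(c)] For each $p\in Q$, either $f$ is operator monotone near $p$, or
$A^r[\lambda]>0$ for $r=1,2$ and all nonzero $\lambda\in\cD_m(K)$ supported at
$p$.
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We construct an operator monotone function which is affine on the
hyperbola $xy=1$, and whose kernels can nevertheless be chosen strictly positive
on $\cD_m$ away from one line.
\item We find commuting pairs $S\le T$, with spectra on this hyperbola, at which
monotonicity of that function is not strict.
\item We perturb the function. This breaks the inequality at $S,T$ and keeps the
kernels positive.
\end{enumerate}

\subsection{An operator monotone function which is affine on a hyperbola}

For $\lambda\in\cD_m(L)$ put $\|\lambda\|=\max_{0\le i,j<m}|\lambda(x^iy^j)|$,
where $x,y$ stand for the two coordinates on $L$.

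\begin{lemma}\label{compact}
On $\cD_m(L)$, $\|\lambda\|=0$ implies $\lambda=0$. The set of all
$\lambda\in\cD_m(L)$ with $\|\lambda\|\le1$ is compact in the norm of
$C^{2m-1}(L)^*$. For a smooth kernel $A$, the value $(\lambda\otimes\mu)(A)$ is
continuous in $\lambda,\mu$ for this norm, and
$|A[\lambda]|\le C\|\lambda\|^2$ with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
The eigenvalues of multiplication by $x$ on $C^\infty\cdot\lambda$ are first
coordinates of points of the support. So $P_1(x)\lambda=0$ for a monic $P_1$ of
degree $m$ with all roots in the first side of $L$. Likewise $P_2(y)\lambda=0$.

Hermite interpolation at these roots writes a smooth $\psi$ as
$J\psi+P_1\psi_1+P_2\psi_2$, where $J\psi$ has degree less than $m$ in each
variable. Thus $\lambda(\psi)=\lambda(J\psi)$, which proves the first assertion.
By Newton's formula, the coefficients of $J\psi$ are combinations of divided
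differences of order less than $m$ in each variable. These are averages of
derivatives of $\psi$. Hence $J$, as an operator on $C^{2m-1}(L)$, depends
continuously on the roots.

Given a sequence with $\|\lambda_k\|\le1$, pass to a subsequence along which the
roots and the numbers $\lambda_k(x^iy^j)$, $i,j<m$, converge. Then $\lambda_k$
converges in $C^{2m-1}(L)^*$. The limit is killed by the limits of $P_1$ and
$P_2$, so it has finite support in $L$. Its rank is at most $m$, because rank is
lower semicontinuous. Continuity of $(\lambda\otimes\mu)(A)$ is clear, and the
bound follows by compactness and homogeneity.
\end{proof}

Put $h=1-xy$ and $\pi(x,y)=(y,h)$. Fix a compact rectangle $L$ in the
$(y,h)$-plane which contains $\pi(2K)$. The map $\pi$ preserves the coordinate
$y$ and is a diffeomorphism on $\{y\ne0\}$. Therefore
\begin{equation}\label{support}
\pi_*\lambda=0\quad\Longrightarrow\quad
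\operatorname{supp}\lambda\subseteq\{y=0\}.
\end{equation}

\begin{proposition}\label{key}
There is a smooth function $F$ on $2K$, operator monotone on $2Q$, with the
following properties.
\begin{enumerate}
\item[(i)] $F-x$ is constant on the hyperbola $xy=1$.
\item[(ii)] For every $m$ there are a L\"owner pair $C^1,C^2$ of $F$ and
$\gamma>0$ such that $C^r[\lambda]\ge\gamma\|\pi_*\lambda\|^2$ for $r=1,2$ and
all $\lambda\in\cD_m(2K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\rho>0$ so that $D=1+ay+bh$ is positive on $L$ for all
$a,b\in[0,\rho]$. Define
\[
f_{a,b}=\frac{(x+a)(1+ay)}{D},\qquad
F=\int_0^\rho\!\!\int_0^\rho f_{a,b}\,\frac{da\,db}{\rho^2}.
\]
Where $h=0$ we have $f_{a,b}=x+a$. This proves (i). Since
$D=(1+b)(1+ay)-by(x+a)$,
\begin{equation}\label{reciprocal}
-\frac1{f_{a,b}}=-\frac{1+b}{x+a}+\frac{by}{1+ay}.
\end{equation}
So $f_{a,b}$ maps $\Pi^2$ analytically into $\Pi$. By Theorem \ref{amy}(c) it is
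operator monotone on $2Q$, and so is $F$.

Put
\[
w_1=\frac{1+ay}{D}=1-\frac{bh}{D},\qquad w_2=\frac{x+a}{D}.
\]
Subtracting \eqref{reciprocal} at two points shows that $F$ has the L\"owner
pair
\[
A^1=\iint(1+b)\,w_1(z)w_1(z')\,\frac{da\,db}{\rho^2},\qquad
A^2=\iint b\,w_2(z)w_2(z')\,\frac{da\,db}{\rho^2}.
\]
These kernels have rank one on the hyperbola, so they do not satisfy (ii). We
correct them by a L\"owner pair of the zero function. Let $k=e^{-(y-y')^2}$ and
$\kappa=(1-k)/(y-y')^2$, which is smooth. Define
\begin{align*}
B^1&=-(y-y')^2\kappa=k-1,\\
B^2&=(x-x')(y-y')\kappa=(2-h-h'-xy'-x'y)\,\kappa,
\end{align*}
where $h'=1-x'y'$. Then $(x-x')B^1+(y-y')B^2=0$. Hence $C^r=A^r+\delta B^r$ is a
L\"owner pair of $F$ for every $\delta$.

For $\lambda\in\cD_m(2K)$ let $\alpha=\pi_*\lambda$ and
$\beta=\pi_*(x\lambda)$. Both belong to $\cD_m(L)$, and
\begin{equation}\label{relation}
y\beta=(1-h)\alpha.
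\end{equation}
The numbers $A^1[\lambda]$, $B^1[\lambda]$, $A^2[\lambda]$, $B^2[\lambda]$
equal, respectively,
\begin{align*}
\mathsf a_1(\alpha)&=\iint(1+b)\,\alpha(1-bh/D)^2\,\frac{da\,db}{\rho^2},\\
\mathsf b_1(\alpha)&=k[\alpha]-\alpha(1)^2,\\
\mathsf a_2(\alpha,\beta)&=\iint b\,\bigl(\beta(1/D)+a\,\alpha(1/D)\bigr)^2\,
\frac{da\,db}{\rho^2},\\
\mathsf b_2(\alpha,\beta)&=(\alpha\otimes\alpha)\bigl((2-h-h')\kappa\bigr)
-2(\beta\otimes\alpha)(y'\kappa).
\end{align*}
We use these formulas for arbitrary $\alpha,\beta\in\cD_m(L)$.

Note that $k[\mu]>0$ whenever $0\ne\mu\in\cD_m(L)$ and $h\mu=0$. Indeed, $k[\mu]$
is a positive multiple of $\int|\mu(e^{isy})|^2e^{-s^2/4}\,ds$, and
$\mu(y^j)\ne0$ for some $j$. We will also use the expansion
\begin{equation}\label{series}
\frac1D=\sum_{i,j\ge0}(-1)^{i+j}\binom{i+j}{i}y^ih^j\,a^ib^j .
\end{equation}

\medskip
\noindent\textbf{Claim 1.} If $\alpha\ne0$ and $\mathsf a_1(\alpha)=0$, then
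$\mathsf b_1(\alpha)>0$.

\smallskip
\noindent\textsl{Proof of Claim 1.} The analytic function
$(a,b)\mapsto\alpha(1-bh/D)$ vanishes on $[0,\rho]^2$. Comparing coefficients by
means of \eqref{series} gives $\alpha(1)=0$ and $h\alpha=0$. Hence
$\mathsf b_1(\alpha)=k[\alpha]>0$.

\medskip
\noindent\textbf{Claim 2.} If $(\alpha,\beta)\ne(0,0)$ satisfies
\eqref{relation} and $\mathsf a_2(\alpha,\beta)=0$, then
$\mathsf b_2(\alpha,\beta)>0$.

\smallskip
\noindent\textsl{Proof of Claim 2.} Now $\beta(1/D)+a\alpha(1/D)$ vanishes
identically. By \eqref{series},
\[
\beta(h^j)=0,\qquad
\beta(y^ih^j)=\frac{i}{i+j}\,\alpha(y^{i-1}h^j)\qquad(i\ge1,\ j\ge0).
\]
Together with \eqref{relation} this gives
\[
\alpha(y^{i-1}h^{j+1})=\frac{j}{i+j}\,\alpha(y^{i-1}h^j).
\]
Induction on $j$, starting from $j=0$, shows that $h\alpha=0$. The formulas for
$\beta$ then give $h\beta=0$ and $\beta(1)=0$. By \eqref{relation} we have
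$\alpha=y\beta$, so $\beta\ne0$. Since $\kappa$ is symmetric,
\[
\mathsf b_2(\alpha,\beta)
=(\beta\otimes\beta)\bigl((2yy'-y^2-y'^2)\kappa\bigr)
=k[\beta]-\beta(1)^2=k[\beta]>0 .
\]

\medskip
We finish as in Finsler's lemma \cite{Fi}. Suppose that $\mathsf a\ge0$ and
$\mathsf b$ are continuous on a compact space, and that $\mathsf b>0$ wherever
$\mathsf a=0$. Then $\mathsf a+\delta\mathsf b$ has a positive minimum for all
small $\delta>0$. Apply this to $\mathsf a_1,\mathsf b_1$ on
$\{\|\alpha\|=1\}$, and to $\mathsf a_2,\mathsf b_2$ on the set of solutions of
\eqref{relation} with $\|\alpha\|^2+\|\beta\|^2=1$. Both sets are compact by
Lemma \ref{compact}. By homogeneity, (ii) holds for small $\delta>0$.
\end{proof}

\subsection{Commuting pairs on the hyperbola}

The pairs in the next lemma have differences of rank one, like the $2\times2$
example in \cite[Section 1.3]{AMY}.

\begin{lemma}\label{pairs}
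Let $n\ge1$ and let $c_0,\dots,c_n\in[-\frac1{2R},\frac1{2R}]$ be distinct, with
$c_1=0$. There are commuting pairs $S\le T$ of real symmetric
$(n+1)\times(n+1)$ matrices, with joint spectra in $\{xy=1,\ 1<|x|<2\}$, and a
vector $v$, such that the functional
\[
\varphi(f)=\langle(f(T)-f(S))v,v\rangle
\]
satisfies $\varphi(m_{c_0}(x))>0$ and $\varphi(m_{c_j}(x))=0$ for
$1\le j\le n$. If $n=1$, then also $\varphi(y)>0$.
\end{lemma}

\begin{proof}
Choose $-2<s_0<-1$ and $1<t_0<s_1<t_1<\dots<s_n<t_n<2$. Let
$X=\operatorname{diag}(s_0,\dots,s_n)$, and define a real vector $u$ by
\[
u_i^2=-\frac{\prod_j(s_i-t_j)}{\prod_{j\ne i}(s_i-s_j)}.
\]
These numbers are positive by interlacing. The matrix $X'=X+uu^{\mathsf T}$ has
the eigenvalues $t_0,\dots,t_n$, since its characteristic polynomial agrees with
$\prod_j(t-t_j)$ at every $s_i$. Put $S=(X,X^{-1})$ and $T=(X',X'^{-1})$. By the
Sherman--Morrison formula,
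\begin{equation}\label{inverse}
X'^{-1}-X^{-1}=-\frac{\det X}{\det X'}\,(X^{-1}u)(X^{-1}u)^{\mathsf T}.
\end{equation}
Since $\det X<0<\det X'$, we have $S\le T$. In the same way,
\[
m_c(X')-m_c(X)=\frac{\det(I-cX)}{\det(I-cX')}\,u_cu_c^{\mathsf T},
\qquad u_c=(I-cX)^{-1}u,
\]
and the scalar factor is positive.

A nontrivial combination of the functions $(1-c_jt)^{-1}$, $0\le j\le n$, has at
most $n$ zeros. So $u_{c_0},\dots,u_{c_n}$ is a basis of $\RR^{n+1}$. Take
$v\ne0$ orthogonal to $u_{c_1},\dots,u_{c_n}$. It is not orthogonal to
$u_{c_0}$. If $n=1$, then $v\perp u$ and $X^{-1}u$ is not a multiple of $u$, so
$\varphi(y)>0$ by \eqref{inverse}.
\end{proof}

\subsection{The perturbation}

For $X_t=X+t\Delta$ we have
\begin{equation}\label{derivative}
\frac{d}{dt}m_c(X_t)=(I-cX_t)^{-1}\Delta\,(I-cX_t)^{-1}.
\end{equation}
In particular $m_c$ is operator monotone on $(-R,R)$.

\begin{lemma}\label{interpolation}
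Let $c_1,\dots,c_n\in[-\frac1{2R},\frac1{2R}]$ be distinct. There is a constant
$C$ with the following property. If $X$ is a self-adjoint $n\times n$ matrix
with $\|X\|\le R$ and $\psi$ is smooth on $[-R,R]$, then
\[
\psi(X)=\sum_{k=0}^{n-1}\gamma_kX^k=\sum_{j=1}^n\gamma_j'(I-c_jX)^{-1}
\]
for some scalars of modulus at most $C\|\psi\|_{C^{n-1}}$.
\end{lemma}

\begin{proof}
Hermite interpolation at the eigenvalues of $X$ gives the first formula. Apply
it to $\psi(t)\prod_j(1-c_jt)$ and expand the result in the basis
$\prod_{i\ne j}(1-c_it)$, $1\le j\le n$, of the polynomials of degree less than
$n$. This gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Take $F$ and $C^1,C^2$ from Proposition \ref{key}, and take $c_j$ and $\varphi$
from Lemma \ref{pairs}. The functional $\varphi$ kills constants and only
involves values on the hyperbola. Since $m_{c_1}(x)=x$, we have $\varphi(F)=0$.

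\medskip
\noindent\textbf{Case 1:} $n=1$. Choose a smooth $g$ with $g(y)=0$ for
$|y|\le1/4$ and $g(y)=y$ for $|y|\ge1/2$. For $\varepsilon>0$ put
\[
f=F-\varepsilon g(y).
\]
Then $\varphi(f)=-\varepsilon\varphi(y)<0$, so $f$ is not $M_2$-monotone. A
L\"owner pair of $f$ is
\[
A^1=C^1,\qquad A^2=C^2-\varepsilon\,\frac{g(y)-g(y')}{y-y'}.
\]
The last quotient is a smooth kernel in $y,y'$ alone. By Lemma \ref{compact},
its value at $\lambda$ is $O(\|\pi_*\lambda\|^2)$. So for small $\varepsilon$,
\[
A^r[\lambda]\ge\frac\gamma2\|\pi_*\lambda\|^2\qquad(r=1,2,\ \lambda\in\cD_m(K)).
\]
This proves (b). It also gives $\partial_rf\ge0$, which completes (a). At points
with $y\ne0$, assertion (c) follows from \eqref{support}. Near a point with
$y=0$ we have $f=F$, which is operator monotone.

\medskip
\noindent\textbf{Case 2:} $n\ge2$. Let $c=c_2\ne0$ and
$\Psi(x,y)=(m_c(x),y-c)$. The map $\Psi$ sends $Q$ into $2Q$, preserves the order
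of commuting pairs, and maps the hyperbola into itself. Hence $F\circ\Psi$ is
operator monotone on $Q$, and $\varphi(F\circ\Psi)=\varphi(m_{c_2}(x))=0$. Put
\[
f=F+F\circ\Psi+g_\varepsilon(x),\qquad
g_\varepsilon=\sum_{j=1}^nm_{c_j}-\varepsilon m_{c_0}.
\]
Then $\varphi(f)<0$ for $\varepsilon>0$, so $f$ is not $M_{n+1}$-monotone.

Let $X$ be as in Lemma \ref{interpolation}, let $\Delta\ge0$, and let $w$ be a
vector. That lemma gives
\[
\|\Delta^{1/2}(I-c_0X)^{-1}w\|^2\le
C'\sum_{j=1}^n\|\Delta^{1/2}(I-c_jX)^{-1}w\|^2,
\]
with $C'$ independent of $X,\Delta,w$. By \eqref{derivative}, $g_\varepsilon$ is
$M_n$-monotone for $\varepsilon\le1/C'$. (For other examples separating
consecutive orders in one variable see \cite{HJT}.) This proves (a).

The function $F\circ\Psi$ has the L\"owner pair
\[
\widetilde C^r(z,z')=\omega_r(z)\omega_r(z')\,C^r(\Psi z,\Psi z'),\qquad
\omega_1=\frac1{1-cx},\quad\omega_2=1 .
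\]
For $\lambda\in\cD_m(K)$, both $C^r[\lambda]$ and
$\widetilde C^r[\lambda]=C^r[\Psi_*(\omega_r\lambda)]$ are nonnegative. By
\eqref{support}, the first vanishes only if $\lambda$ is supported on
$\{y=0\}$, and the second only if $\lambda$ is supported on $\{y=c\}$. So their
sum is positive for $\lambda\ne0$. By Lemma \ref{compact} it is at least
$\gamma'\|\lambda\|^2$ for some $\gamma'>0$.

Finally, $g_\varepsilon(x)$ has the L\"owner pair whose second kernel is zero and
whose first kernel is
\[
\sum_{j=1}^n\frac1{(1-c_jx)(1-c_jx')}-\frac{\varepsilon}{(1-c_0x)(1-c_0x')}.
\]
Its value at $\lambda$ is at least $-C''\varepsilon\|\lambda\|^2$. For small
$\varepsilon$, the sum of the three pairs is therefore strictly positive on
$\cD_m(K)\setminus\{0\}$. This proves (b) and (c).
\end{proof}

\section{Polynomials which are $M_N$-monotone near every point but not
$M_{n+1}$-monotone}

In this section we prove Theorem A for a square.

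\begin{theorem}\label{square}
For $1\le n<N$ there is a polynomial which satisfies $(G_n)$, $(L_N)$ and
$(P_N)$ on $Q$, and which is not $M_{n+1}$-monotone on $(-2,2)^2$.
\end{theorem}

We need two lemmas. The first provides an operator monotone function which
absorbs small errors.

\begin{lemma}\label{unit}
Let $N\ge1$ and $M=2N+2$. There are a smooth function $H$ on $K$ and $\sigma>0$
such that the following hold for every $\eta>0$.
\begin{enumerate}
\item[(i)] If $q$ is real and smooth on $K$ and $\|q\|_{C^M(K)}\le\sigma\eta$,
then $\eta H+q$ is $M_N$-monotone on $Q$.
\item[(ii)] If $q$ is real and smooth near $p\in Q$ and $q=O(|z-p|^M)$, then
$\eta H+q$ is $M_N$-monotone on a neighbourhood of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi=\{(\frac j{N+1},1-\frac j{N+1}):1\le j\le N\}$. Choose distinct
$c_1,\dots,c_N\in[-\frac1{2R},\frac1{2R}]$ and put
\[
H(z)=\sum_{\xi\in\Xi}\sum_{j=1}^Nm_{c_j}(\xi\cdot z).
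\]
Let $S\le T$ be commuting pairs of size $N$ with spectra in $K$, and let $v$ be a
vector. Write $Z_t=(1-t)S+tT$ and $\Delta=(T^1-S^1)+(T^2-S^2)$. Define
\[
\cN(S,T,v)=\int_0^1\sum_{\xi\in\Xi}\sum_{k=0}^{N-1}
\|\Delta^{1/2}(\xi\cdot Z_t)^kv\|^2\,dt .
\]
All constants below are independent of $S,T,v$.

We have $\xi\cdot(T-S)\ge\Delta/(N+1)$ and $\|\xi\cdot Z_t\|\le R$ for
$\xi\in\Xi$. So \eqref{derivative} and the second formula of Lemma
\ref{interpolation} give a constant $C_1>0$ with
\begin{equation}\label{lower}
\langle(H(T)-H(S))v,v\rangle\ge C_1\,\cN(S,T,v).
\end{equation}
We claim that for every smooth $q$ on $K$,
\begin{equation}\label{upper}
|\langle(q(T)-q(S))v,v\rangle|\le C_2\|q\|_{C^M(K)}\,\cN(S,T,v).
\end{equation}

Let $0\ne\theta\in\RR^2$, $|\theta|=|\theta_1|+|\theta_2|$ and
$\omega=\theta/|\theta|$. Duhamel's formula gives
\[
e^{i\theta\cdot T}-e^{i\theta\cdot S}
=i\int_0^1\!\!\int_0^1e^{is\theta\cdot Z_t}\,\theta\cdot(T-S)\,
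e^{i(1-s)\theta\cdot Z_t}\,ds\,dt .
\]
By Lemma \ref{interpolation}, for $|s|\le1$ the matrix $e^{is\theta\cdot Z_t}$
is a combination of the powers $(\omega\cdot Z_t)^k$, $k<N$, with coefficients
$O((1+|\theta|)^{N-1})$. Each such power is a homogeneous polynomial of degree
$k<N$ in $\omega$. By Lagrange interpolation it is a combination of the matrices
$(\xi\cdot Z_t)^k$, $\xi\in\Xi$, with bounded coefficients. Since
$\pm\theta\cdot(T-S)\le|\theta|\Delta$, we conclude that
\[
|\langle(e^{i\theta\cdot T}-e^{i\theta\cdot S})v,v\rangle|
\le C_3(1+|\theta|)^{2N-1}\,\cN(S,T,v).
\]
Extend $q$ to a $C^M$ function supported in $2K$, with comparable norm. Its
Fourier transform is $O(\|q\|_{C^M(K)}(1+|\theta|)^{-M})$. Since
$(1+|\theta|)^{-3}$ is integrable on $\RR^2$, Fourier inversion proves
\eqref{upper}. Now (i) follows from \eqref{lower} and \eqref{upper}, with
$\sigma=C_1/C_2$.

For (ii), let $\delta>0$ be small and let the spectra of $S,T$ lie in
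$p+\delta K$. The function $z\mapsto q(p+\delta z)$ has norm $O(\delta^M)$ in
$C^M(K)$. By the binomial theorem,
\[
\cN\Bigl(\frac{S-p}\delta,\frac{T-p}\delta,v\Bigr)
\le C_4\,\delta^{-(2N-1)}\,\cN(S,T,v).
\]
Applying \eqref{upper} to the rescaled function and pairs gives
\[
|\langle(q(T)-q(S))v,v\rangle|\le C_5\,\delta^3\,\cN(S,T,v).
\]
In view of \eqref{lower}, it suffices to choose $C_5\delta^3\le\eta C_1$.
\end{proof}

The second lemma is a version for Taylor polynomials of the lurking
self-adjoint argument of \cite{AMY}.

\begin{lemma}\label{jet}
Let $f$ have a L\"owner pair $A^1,A^2$ near $p$. Suppose that $A^r[\lambda]>0$
for $r=1,2$ and every nonzero real distribution $\lambda$ of order at most $M$
supported at $p$. Then $f=f_0+O(|z-p|^{M+1})$ for some $f_0$ which is analytic
and operator monotone near $p$.
\end{lemma}

\begin{proof}
We may assume that $p=0$ and $f(0)=0$. Let $\alpha,\beta$ run over the
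multi-indices of order at most $M$, and let $\hat f_\alpha$ be the Taylor
coefficients of $f$. By hypothesis, the coefficients of $z^\alpha z'^\beta$ in
$A^r$ form a positive definite matrix. Write it as the Gram matrix of linearly
independent vectors $\xi^r_\alpha$ in a real Euclidean space $\cH^r$. We choose
$\cH^1$ strictly larger than the span of the $\xi^1_\alpha$.

In $\cH=\cH^1\oplus\cH^2$ put
\[
\xi_\alpha=\xi^1_\alpha+\xi^2_\alpha,\qquad
e_\alpha=\xi^1_{\alpha-(1,0)}+\xi^2_{\alpha-(0,1)}\quad(\alpha\ne0),
\]
omitting terms with a negative index. Choose $e_0$ outside the span of all the
$\xi^r_\alpha$, with $\langle e_0,\xi_\alpha\rangle=\hat f_\alpha$ for all
$\alpha$. Each of the families $(\xi_\alpha)$ and $(e_\alpha)$ is linearly
independent.

Compare the coefficients of $z^\alpha z'^\beta$ in the definition of a L\"owner
pair. For $\alpha,\beta\ne0$ we get
$\langle e_\alpha,\xi_\beta\rangle=\langle\xi_\alpha,e_\beta\rangle$. For
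$\alpha\ne0=\beta$ we get
$\langle e_\alpha,\xi_0\rangle=\hat f_\alpha=\langle\xi_\alpha,e_0\rangle$. So
$\xi_\alpha\mapsto e_\alpha$ is a symmetric injective map on the span $W$ of the
$\xi_\alpha$. With respect to $\cH=W\oplus W^\perp$, extend it to the symmetric
matrix
\[
Y=\begin{pmatrix}Y_1&Y_2^{\mathsf T}\\Y_2&tI\end{pmatrix}.
\]
Since $Y_2$ is injective on $\ker Y_1$, the Schur complement
$Y_1-Y_2^{\mathsf T}Y_2/t$ is invertible for large $t$. Fix such a $t$. Then $Y$
is invertible.

Let $P^r$ be the projection onto $\cH^r$, and let
$\xi(z)=\sum_\alpha\xi_\alpha z^\alpha$. By construction,
\[
(Y-xP^1-yP^2)\,\xi(z)=e_0+O(|z|^{M+1}).
\]
Therefore $f_0(z)=\langle(Y-xP^1-yP^2)^{-1}e_0,e_0\rangle$ equals
$\langle\xi(z),e_0\rangle+O(|z|^{M+1})$, which is $f(z)+O(|z|^{M+1})$. By
Theorem \ref{amy}(b), $f_0$ is operator monotone near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
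Let $M=2N+2$ and $m=(M+1)(M+2)/2$. Then $m\ge N$, and every distribution of
order at most $M$ supported at a point has rank at most $m$. Take $f$ from
Theorem \ref{smooth} and $H$ from Lemma \ref{unit}. The function $f$ satisfies
$(G_n)$. It satisfies $(L_N)$ by Theorem \ref{amy}(a) and Theorem
\ref{smooth}(b), applied to combinations of $N$ point masses.

To prove $(P_N)$, fix $p\in Q$. We may assume the second alternative of Theorem
\ref{smooth}(c), so $f$ satisfies the hypothesis of Lemma \ref{jet}. That
hypothesis says that two finite matrices are positive definite. Hence it also
holds for $f-\eta_pH$ with some small $\eta_p>0$. Thus
\[
f=f_0+(\eta_pH+q),
\]
where $f_0$ is operator monotone near $p$ and $q=O(|z-p|^{M+1})$. By Lemma
\ref{unit}(ii), $f$ is $M_N$-monotone near $p$.

It remains to pass to a polynomial. Recall that $\varphi(f)<0$ for the
functional of Lemma \ref{pairs}, which is supported in $(-2,2)^2$. Choose
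$\eta>0$ with $\varphi(f+\eta H)<0$. Then choose a real polynomial $P$ such that
\[
\|P-f-\eta H\|_{C^M(K)}\le\sigma\eta,\qquad\varphi(P)<0 .
\]
By Lemma \ref{unit}(i), $P-f$ is $M_N$-monotone on $Q$. So both $f$ and $P-f$
satisfy $(G_n)$, $(L_N)$ and $(P_N)$, and hence so does $P$. Since
$\varphi(P)<0$, the polynomial $P$ is not $M_{n+1}$-monotone on $(-2,2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{square} with $(n-1,n)$ in place of $(n,N)$. By compactness of
$[-2,2]^2$, the polynomial is $M_n$-monotone on all sufficiently small squares
in $(-2,2)^2$. Write $(-2,2)$ as a union of a finite chain of short overlapping
open intervals. Their products cover $(-2,2)^2$. Merge these products one at a
time along each row, and then merge the rows one at a time. Each step unites two
overlapping boxes into a box. The polynomial is not $M_n$-monotone on
$(-2,2)^2$, so the property is lost at some step.
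\end{proof}

\section{Extension of the results to other domains}

Theorem A is a special case of the following result.

\begin{theorem}\label{general}
Let $E$ be a nonempty open subset of $I_1\times I_2\times\RR^{d-2}$, where
$I_1,I_2\ne\RR$ are open intervals, and let $1\le n<N$. There is a rational
function without poles on $E$ which satisfies $(G_n)$, $(L_N)$ and $(P_N)$ on
$E$, but not $(G_{n+1})$. If $I_1$ and $I_2$ are bounded, it can be chosen to be
a polynomial.
\end{theorem}

\begin{proof}
Fix $p\in E$. If $I_r$ is bounded, enlarge it so that $p^r$ is its midpoint. For
$r=1,2$ let $\mu_r$ be the increasing M\"obius map of $I_r$ onto $(-1,1)$ with
$\mu_r(p^r)=0$. It is affine if $I_r$ is bounded. Choose $R\ge3$ so large that
$E$ contains every point $(x,y,p^3,\dots,p^d)$ with $|R\mu_1(x)|<2$ and
$|R\mu_2(y)|<2$. With $P$ from Theorem \ref{square}, put
\[
f(z)=P\bigl(R\mu_1(z^1),R\mu_2(z^2)\bigr).
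\]
The maps $\mu_r$ are operator monotone, so $f$ inherits $(G_n)$ and $(P_N)$.
Their inverses are also operator monotone. Pulling back the pairs $S\le T$ at
which $P$ fails, and appending the scalar matrices $p^3I,\dots,p^dI$, shows that
$(G_{n+1})$ fails for $f$.

To check $(L_N)$, take $N$ points $z_i\in E$ and the matrices $A^1,A^2$ of
Theorem \ref{amy}(a) for $P$ at their images. If images coincide, repeat the
corresponding rows and columns. Multiply $A^r$ entrywise by the positive
semidefinite matrix $(R\,\mu_r[z_i^r,z_j^r])_{i,j}$, and put $A^r=0$ for $r>2$.
These matrices satisfy the conditions of Theorem \ref{amy}(a) for $f$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $2\Rightarrow3$ take $N=n+1$. The implication $3\Rightarrow1$ follows from
Theorem \ref{general}.

For $1\Rightarrow2$ let $E=I\times\RR^{d-1}$, and let $f$ satisfy $(L_n)$. The
case $n=1$ is trivial, so let $n\ge2$. By Theorems \ref{amy}(a) and
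\ref{classical}, $f$ is $M_n$-monotone in each variable separately. An
$M_2$-monotone function on $\RR$ is affine (see \cite{Do}). So $f$ is affine in
$z^r$ for each $r\ge2$.

Let $r\ge2$ and $s\ne r$. The increment of $f$ under an increase of $z^s$ is a
nonnegative affine function of $z^r\in\RR$. Hence it does not depend on $z^r$,
and the slope of $f$ in $z^r$ does not depend on $z^s$. Therefore
\[
f(z)=g(z^1)+\sum_{r\ge2}a_rz^r,
\]
where $a_r\ge0$ and $g$ is $M_n$-monotone on $I$. Such a function satisfies
$(G_n)$.
\end{proof}

\end{document}
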